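\documentclass[11pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Two Deletion Correcting Codes\\from Transition Counts: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sima, Raviv, and Bruck showed that $7\log n+o(\log n)$ redundant bits protect an
$n$-bit message from two deletions, with linear time encoding and decoding. This
paper gives a short and self-contained proof of their theorem. The parity checks,
which are essentially those of Pi and Zhang, are four power sums of the positions
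at which the message changes value. Their correctness follows from one observation
about even numbers, without any classification of the deleted bits, and decoding
reduces to sorting a list. The code is systematic and has $6\log n+O(\log\log n)$
redundant bits.
\end{abstract}

\section{Introduction}
A set of $n$-bit sequences corrects $k$ \textit{deletions} if each of its members is
determined by any of its subsequences of length $n-k$. For fixed $k$,
Levenshtein~\cite{Lev} placed the optimal redundancy between $k\log n-O(1)$ and
$2k\log n+O(1)$, and showed that the Varshamov-Tenengolts (VT) check
$\sum_i ic_i \bmod (n+1)$~\cite{VT} settles the case $k=1$. Efficient codes with
logarithmic redundancy for $k\ge2$ first appeared in~\cite{BGZ}. For $k=2$, the
coefficient of $\log n$ was lowered to $8$ in~\cite{GS}, and to $7$ by Sima, Raviv,
and Bruck~\cite{SRB}, whose code is systematic and has linear time algorithms.

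Smaller coefficients have since been reached with more machinery. Guruswami and
H{\aa}stad~\cite{GH} obtain $4$ and outline a linear time decoder (see also~\cite{SG}),
and Li \textit{et al.}~\cite{LSYG} obtain $4$ in linear time even for two edits. Both
map the message into a constrained set of sequences, localize the errors, and then
call on another two-deletion code for short windows. The coloring and hashing methods
of~\cite{LGF,XC,EnGad} handle every $k$, and reach coefficient $3$ for $k=2$, but their
running times are far from linear. Closest to this paper is the work of Pi and
Zhang~\cite{PZ}, who give a code with redundancy $6\log n+O(1)$ and prove, by a
classification of error patterns, that it corrects two edits.

Our aim is a simple proof of the main theorem of~\cite{SRB}, algorithms included.
For $\bc\in\{0,1\}^n$ put $c_0\triangleq0$, and let
$T(\bc)\triangleq\{t\in[1,n]:c_t\ne c_{t-1}\}$ be the set of \textit{transitions}
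of $\bc$. The parity checks are
\begin{equation}\label{eq:F}
F(\bc)\triangleq\Big(\sum_{t\in T(\bc)}t^e \bmod 5n^e\Big)_{e=0,1,2,3}.
\end{equation}
Logarithms are binary and intervals consist of integers. As in~\cite{SRB,GH,LSYG},
an operation on $O(\log n)$-bit words takes unit time.

\begin{theorem}\label{thm:code}
For every $n\ge3$ there are a length $N=n+6\log n+O(\log\log n)$, a systematic encoder
$\cE:\{0,1\}^n\to\{0,1\}^N$, and a decoder $\cD:\{0,1\}^{N-2}\to\{0,1\}^n$ such that
$\cD(\bz)=\bc$ whenever $\bz$ results from $\cE(\bc)$ by two deletions. Both are
deterministic and run in $O(n)$ time.
\end{theorem}

This contains~\cite[Theorem~1]{SRB}. To get the length stated there, append
$\lfloor\log n\rfloor$ zeros, and let the decoder discard that many bits from the end.
Call two $n$-bit sequences \textit{confusable} if they have a common subsequence of
length $n-2$. The combinatorial part of Theorem~\ref{thm:code} is the following.

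\begin{theorem}\label{thm:sketch}
If $\bc,\bc'\in\{0,1\}^n$ are confusable and $F(\bc)=F(\bc')$, then $\bc=\bc'$.
\end{theorem}

The idea is best seen next to the VT code. Given $\bc$ and $\bc'$, call an interval
$I\subseteq[1,n]$ \textit{$s$-shifted} if
\[
c_{p+s}=c'_p\quad\text{whenever } p,\,p+s\in I,
\]
or if the same holds with $\bc$ and $\bc'$ exchanged. Say that a function
\textit{keeps its sign} on $I$ if it is nonnegative throughout $I$ or nonpositive
throughout $I$. On a $1$-shifted interval, the difference between the prefix weights
of $\bc$ and $\bc'$ is confined to two consecutive integers. It therefore keeps its
sign, so nothing cancels when it is summed, and this is why the VT check works. On a
$2$-shifted interval the difference ranges over three consecutive integers. These may
be $-1,0,1$, and the argument breaks down.

Now count transitions instead of ones. For $0\le i\le n$ let
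\[
r(i)\triangleq|T(\bc)\cap[1,i]|,\qquad r'(i)\triangleq|T(\bc')\cap[1,i]|,\qquad
\Delta(i)\triangleq r(i)-r'(i).
\]
There are again three possible values, but the outer two are \textit{even}, which
rules out $-1,0,1$.

\begin{lemma}\label{lem:even}
If $I$ is $s$-shifted with $s\in\{0,1,2\}$, then there is an even integer $m$ such that
$m-2\le\Delta(i)\le m$ for all $i\in I$. In particular, $\Delta$ keeps its sign on $I$.
\end{lemma}

Several ingredients are borrowed. The numbers $r(i)$ are the ranks of~\cite{GH}. Up to
summation by parts, a boundary convention, and the choice of moduli, $F$ is the syndrome
of Pi and Zhang, so Theorem~\ref{thm:sketch} is essentially the two-deletion case
of~\cite[Theorem~4]{PZ}. They too bound the number of sign changes of $\Delta$, a
method that originates in~\cite{SRB,SB}. To do so they pass to auxiliary sequences in
which the errors are far apart, assign types and values to the errors, and work out
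ranges like that of Lemma~\ref{lem:even} case by case. The layered encoder is that
of~\cite{BGZ,SRB}.

What we contribute is a direct proof of Theorem~\ref{thm:sketch}, which needs neither
the separation nor the classification of errors, and a decoder that replaces the
monotone searches of~\cite{SRB,GH} by sorting. The Appendix, which is not needed for
Theorem~\ref{thm:code}, shows that the same lemmas also handle the original parity
checks of~\cite{SRB}.

\section{Outline}
Theorem~\ref{thm:sketch} rests on Lemma~\ref{lem:even} and two further lemmas. The first
says that four deleted bits leave three shifted intervals between them.

\begin{lemma}\label{lem:three}
If $\bc$ and $\bc'$ are confusable, then there are
$1\le k_1\le k_2\le k_3\le k_4\le n-1$ such that $\bc$ and $\bc'$ agree outside the
union of
\[
I_1\triangleq[k_1,k_2],\qquad I_2\triangleq[k_2+1,k_3],\qquad I_3\triangleq[k_3+1,k_4+1].
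\]
Moreover, $I_1$ and $I_3$ are $1$-shifted, and either $I_2$ is $0$-shifted, or
$[k_2,k_3+1]$ (and hence its subinterval $I_2$) is $2$-shifted.
\end{lemma}

The second is a standard fact about sign changes (cf.~\cite{SB} and~\cite[Lemma~1]{PZ}).

\begin{lemma}\label{lem:sign}
Let $0\le u_1\le u_2\le n$, and let $g:[1,n]\to\mathbb{R}$ keep its sign on each of
$[1,u_1]$, $[u_1+1,u_2]$, and $[u_2+1,n]$. If $\sum_{t=1}^nP(t)g(t)=0$ for every
polynomial $P$ of degree at most $2$, then $g=0$.
\end{lemma}
\begin{proof}
Pick $\epsilon_j=\pm1$ with $\epsilon_jg\ge0$ on the $j$-th interval. Let
$P(t)=\epsilon_1\prod_j(u_j+\frac12-t)$, where the product is over those $j\in\{1,2\}$
with $\epsilon_j\ne\epsilon_{j+1}$. Then $\epsilon_jP>0$ on the $j$-th interval. The
terms $P(t)g(t)$ are thus nonnegative and sum to zero, which forces $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sketch}]
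Let $\bd$ be a common subsequence of length $n-2$. For $i\ge2$, the $i$-bit prefixes of
$\bc$ and $\bc'$ both arise from $(d_1,\ldots,d_{i-2})$ by two insertions, and an
insertion raises the number of transitions by $0$, $1$, or $2$. Hence $|\Delta(i)|\le4$,
and this is trivial for $i<2$. Since $\Delta(0)=0$, summation by parts gives
\begin{equation}\label{eq:parts}
\sum_{t\in T(\bc)}t^e-\sum_{t\in T(\bc')}t^e
=n^e\Delta(n)-\sum_{t=1}^{n-1}\big((t+1)^e-t^e\big)\Delta(t),
\end{equation}
and by assumption this number is a multiple of $5n^e$. Taking $e=0$ yields $\Delta(n)=0$.
For $e=1,2,3$, the right side of~\eqref{eq:parts} is then at most $4(n^e-1)$ in absolute
value, so it vanishes. Thus $\Delta$ is orthogonal on $[1,n]$ to $1$, $2t+1$, and
$3t^2+3t+1$, and hence to all polynomials of degree at most $2$.

Take $I_1,I_2,I_3$ from Lemma~\ref{lem:three}. The two sequences agree before $I_1$ and
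after $I_3$, so $\Delta$ equals $\Delta(0)=0$ before $I_1$ and $\Delta(n)=0$ after $I_3$.
By Lemma~\ref{lem:even}, it keeps its sign on each $I_j$. Lemma~\ref{lem:sign} with
$(u_1,u_2)=(k_2,k_3)$ gives $\Delta=0$. Therefore $T(\bc)=T(\bc')$, and since $c_0=c'_0$
we get $\bc=\bc'$.
\end{proof}

\begin{example}
The sequences $\bc=\underline{1}10\underline{1}00010$ and
$\bc'=1000\underline{1}01\underline{1}0$ become equal when the underlined bits are
deleted. Here $I_1=[1,3]$, $I_2=[4,5]$, $I_3=[6,8]$, and
\[
(\Delta(1),\ldots,\Delta(9))=(0,-1,0\mid1,1\mid0,-1,0\mid0).
\]
The transition sets $\{1,3,4,5,8,9\}$ and $\{1,2,5,6,7,9\}$ have the same size, sum, and
sum of squares, so the cubic check in~\eqref{eq:F} cannot be dropped.
\end{example}

\section{Proof of Lemma~\ref{lem:even}}
Both $r$ and $r'$ grow by $0$ or $1$ in each step. Hence neighboring values of $\Delta$
differ by at most $1$, which proves the lemma if $|I|\le2$.

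Let $|I|\ge3$. Exchanging $\bc$ and $\bc'$ only negates $\Delta$, so assume that
$c_{p+s}=c'_p$ whenever $p,p+s\in I$. Since $r(i)\equiv c_i$ and $r'(i)\equiv c'_i$
modulo $2$, the number
\[
m\triangleq r(p+s)-r'(p)
\]
is even for each such $p$. It changes by at most $1$ when $p$ grows by $1$, so it does
not depend on $p$. Every $i\in I$ lies in some $[p,p+s]\subseteq I$, and then
\[
m-\Delta(i)=\big(r(p+s)-r(i)\big)+\big(r'(i)-r'(p)\big)
\]
lies between $0$ and $(p+s-i)+(i-p)=s\le2$.\qed

\section{Proof of Lemma~\ref{lem:three}}
Every $n$-bit supersequence of $\bd\in\{0,1\}^{n-2}$ has the form
\begin{equation}\label{eq:ins}
\bd_{\alpha\beta}(a,b)\triangleq
(d_1,\ldots,d_{a-1},\alpha,d_a,\ldots,d_{b-1},\beta,d_b,\ldots,d_{n-2})
\end{equation}
for some bits $\alpha,\beta$ and some $1\le a\le b\le n-1$. In~\eqref{eq:ins}, the bit
$d_k$ occupies position $k+\sigma(k)$, where $\sigma(k)\in\{0,1,2\}$ counts the entries
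of $(a,b)$ that are at most $k$. Write $\bc$ and $\bc'$ in this form, with a common $\bd$
and with parameters $(a,b)$ and $(a',b')$, so that
\begin{equation}\label{eq:match}
c_{k+\sigma(k)}=d_k=c'_{k+\sigma'(k)}\qquad\text{for }1\le k\le n-2.
\end{equation}
Let $k_1\le\cdots\le k_4$ be the numbers $a,b,a',b'$ in sorted order, and put $k_0=1$ and
$k_5=n-1$. On the range $k_j\le k<k_{j+1}$, both $\sigma$ and $\sigma'$ are constant and
their sum is $j$. On these five ranges, \eqref{eq:match} reads as follows.
\begin{center}
\begin{tabular}{|c|c|l|}\hline
$j$ & $\sigma,\sigma'$ in some order & Meaning of~\eqref{eq:match}\\\hline
$0$ & $0,0$ & $\bc$ and $\bc'$ agree on $[1,k_1-1]$\\
$1$ & $0,1$ & $[k_1,k_2]$ is $1$-shifted\\
$2$ & $1,1$ or $0,2$ & $[k_2+1,k_3]$ is $0$-shifted, or $[k_2,k_3+1]$ is $2$-shifted\\
$3$ & $1,2$ & $[k_3+1,k_4+1]$ is $1$-shifted\\
$4$ & $2,2$ & $\bc$ and $\bc'$ agree on $[k_4+2,n]$\\\hline
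\end{tabular}
\end{center}
If $k_j=k_{j+1}$, then the statement in row $j$ holds vacuously. The last column is the
lemma.\qed

\section{Encoding and Decoding Algorithms}
We first build the code from the following subroutine, and then implement the subroutine.

\begin{proposition}\label{prop:recover}
For $n\ge3$, a sequence $\bc\in\{0,1\}^n$ can be computed in $O(n)$ time from $F(\bc)$
and any subsequence $\bd$ of $\bc$ of length $n-2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
Write $F(\bc)$ in binary as a sequence $\bu$ of length
$N_1=\sum_{e=0}^3\lceil\log(5n^e)\rceil=6\log n+O(1)$. Likewise write $F(\bu)$, defined
with $N_1$ in place of $n$, as a sequence $\bv$ of length $N_2=6\log N_1+O(1)$. Let
\[
\cE(\bc)\triangleq(\bc,\ \bu,\ v_1,v_1,v_1,\ \ldots,\ v_{N_2},v_{N_2},v_{N_2}).
\]
This takes $O(n)$ time, and $N=n+N_1+3N_2=n+6\log n+O(\log\log n)$.

Two deletions move each surviving bit at most two places to the left. Hence, if a block
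of the codeword occupies positions $[i,j]$, then $(z_i,\ldots,z_{j-2})$ is that block
with two bits deleted. For the block $(v_k,v_k,v_k)$ this leaves the bit $v_k$, so the
decoder reads $\bv$ directly. It then applies Proposition~\ref{prop:recover} twice,
recovering the block $\bu$ with the help of $\bv$, and the block $\bc$ with the help
of $\bu$. (If a step fails, then $\bz$ is not a valid input, and the decoder outputs
zeros.)
\end{proof}

\subsection*{Recovering $\bc$ from $\bd$ and $F(\bc)$}
We try each of the four values of $(\alpha,\beta)$ in~\eqref{eq:ins}, and omit them from
the notation. Let $A(a,b)\triangleq F(\bd(a,b))$, regarded as an element of the group
$\prod_{e=0}^3\mathbb{Z}_{5n^e}$. By Theorem~\ref{thm:sketch}, \textit{any} solution of
$A(a,b)=F(\bc)$ satisfies $\bd(a,b)=\bc$, and a solution exists for at least one value
of $(\alpha,\beta)$. The next identity separates the two unknowns.

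\begin{lemma}\label{lem:split}
If $1\le a<b\le n-1$, then $A(a,b)+A(1,n-1)=A(a,n-1)+A(1,b)$.
\end{lemma}
\begin{proof}
On positions $[0,b]$, the sequence $\bd(a,b)$ agrees with $\bd(a,n-1)$, and $\bd(1,n-1)$
agrees with $\bd(1,b)$. On positions $[a+1,n]$, the sequence $\bd(a,b)$ agrees with
$\bd(1,b)$, and $\bd(1,n-1)$ agrees with $\bd(a,n-1)$. As $a+1\le b$, every pair
$\{t-1,t\}$ lies within one of these two ranges. Hence every $t$ contributes equally to
both sides.
\end{proof}

It remains to meet in the middle, as in the subset sum algorithm of Horowitz and
Sahni~\cite{HS}.

\medskip
\noindent\textbf{Algorithm 1} (run for each $(\alpha,\beta)$).
\begin{enumerate}
\item Compute $A(k,k)$, $A(k,n-1)$, and $A(1,k)$ for $k=1,\ldots,n-1$.
\item If $A(k,k)=F(\bc)$ for some $k$, return $\bd(k,k)$.
\item Form the list of records $R_1,L_1,R_2,L_2,\ldots,R_{n-1},L_{n-1}$, where $L_a$ has
key $A(a,n-1)$ and $R_b$ has key $F(\bc)+A(1,n-1)-A(1,b)$. Sort it stably by key.
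\item If some $L_a$ is immediately followed by some $R_b$ with the same key, return
$\bd(a,b)$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:recover}]
Step 2 covers the solutions with $a=b$. In the unsorted list, $L_a$ precedes $R_b$
exactly when $a<b$. By Lemma~\ref{lem:split}, the solutions with $a<b$ are therefore the
pairs for which $L_a$ precedes $R_b$ and has the same key. Stable sorting groups the
records by key and preserves their order within each group. If some $L$ precedes some $R$
in a group, then some $L$ immediately precedes some $R$ there. So the algorithm returns
only solutions, and returns one whenever one exists.

In Step 1, passing from $k$ to $k+1$ changes each of the three sequences only within
positions $[k,k+2]$. This affects at most four terms of each sum in~\eqref{eq:F}, and the
bits involved can be read from $\bd$, so each update takes constant time. In Step 3,
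a key has at most $14$ digits in base $n$, because $5n^e\le n^{e+2}$. Radix sort, that is,
one stable counting sort per digit, thus takes $O(n)$ time and $O(n)$ words of memory.
Steps 2 and 4 are single scans.
\end{proof}

\section*{Appendix}
Lemmas~\ref{lem:even}--\ref{lem:sign} also yield~\cite[Theorem~2]{SRB}, which concerns
the particular checks of that paper. For $1\le i\le n-1$, let $\1_{ab}(\bc)_i$ be $1$ if
$(c_i,c_{i+1})=(a,b)$ and $0$ otherwise, and let $\mm^{(e)}_i=\sum_{t=1}^it^e$. With
$(n_0,n_1,n_2)=(2n,n^2,n^3)$, the checks are
\[
f(\bc)=\big(\1_{10}(\bc)\cdot\mm^{(e)}\bmod n_e\big)_{e=0,1,2},\qquad
h(\bc)=\Big(\sum_i\1_{01}(\bc)_i\bmod3,\ \ \1_{01}(\bc)\cdot\mm^{(1)}\bmod2n\Big).
\]

\begin{theorem}[\cite{SRB}]
For $n\ge3$, if $\bc,\bc'\in\{0,1\}^n$ are confusable, $f(\bc)=f(\bc')$, and
$h(\bc)=h(\bc')$, then $\bc=\bc'$.
\end{theorem}
\begin{proof}
Say that $\bc$ has a \textit{descent} at $i$ if $\1_{10}(\bc)_i=1$. The first $t$ bits of
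$\bc$ contain $\lfloor r(t)/2\rfloor$ descents, and an insertion raises the number of
descents in a sequence by $0$ or $1$. We use the notation of Lemma~\ref{lem:three} and
its proof.

\textit{The descents coincide.} Let $D(t)=\lfloor r(t)/2\rfloor-\lfloor r'(t)/2\rfloor$
and $g(t)=D(n)-D(t)$. Then $g(t)$ is the difference between the numbers of descents in
the two suffixes that start at $t$. For $t<n$ both suffixes arise from
$(d_t,\ldots,d_{n-2})$ by two insertions, so $|g(t)|\le2$. Hence, for $e=0,1,2$,
\[
\big(\1_{10}(\bc)-\1_{10}(\bc')\big)\cdot\mm^{(e)}=\sum_{t=1}^{n-1}t^eg(t)
\]
is less than $n_e$ in absolute value, and so it is zero. Also $g(n)=0$, and $g=0$ after
$I_3$.

By Lemma~\ref{lem:even}, $D$ is confined to two consecutive integers on each $I_j$. This
extends from $I_1$ to $[1,k_2]$. Indeed, $D=0$ before $I_1$, and $|D(t)|\le1$ for
$t\in I_1$, because the $t$-bit prefixes have a common subsequence of length $t-1$.
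Thus $g$ keeps its sign on $[1,k_2]$, $I_2$, and $[k_3+1,n]$. Lemma~\ref{lem:sign} gives
$g=0$, that is, $\1_{10}(\bc)=\1_{10}(\bc')$.

\textit{The sequences differ in at most two positions.} Call an interval \textit{sorted}
if no descent has both of its bits in it. On a sorted interval both sequences have the
form $0\cdots01\cdots1$, so their Hamming distance there is the absolute difference of
their weights. A $1$-shifted interval is sorted, since a common descent at $p$ gives
$c_{p+1}\ne c'_p$ and $c'_{p+1}\ne c_p$, and the weights on it differ by at most $1$.
So $I_1$ and $I_3$ contain at most one disagreement each, and the claim holds unless
$c_i\ne c'_i$ for some $i\in I_2$.

In that case $K=[k_2,k_3+1]$ is $2$-shifted, so the common descent indicator has period
$2$ on $[k_2,k_3]$. As $c_i\ne c'_i$, there is no common descent at $i-1$ or at $i$, and
hence $K$ is sorted. Since $K$ shares an endpoint with each of $I_1$ and $I_3$, all of
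$[k_1,k_4+1]$ is sorted. The Hamming distance between $\bc$ and $\bc'$ then equals the
absolute difference of their weights, which is at most $2$.

\textit{The sequences are equal.} Let $\delta_i=c_i-c'_i$. From
$\1_{01}(\bc)_i-\1_{10}(\bc)_i=c_{i+1}-c_i$ we get
$\1_{01}(\bc)_i-\1_{01}(\bc')_i=\delta_{i+1}-\delta_i$. The two components of $h$
therefore give
\[
\delta_n=\delta_1\qquad\text{and}\qquad
\binom n2\delta_n\equiv\sum_{i=1}^{n-1}i\delta_i\pmod{2n}.
\]
If $\delta_n\ne0$, then the disagreements are exactly at $1$ and $n$, and
$\binom n2\equiv1\pmod{2n}$. Doubling shows that $n$ divides $2$, which is false. So
$\delta_n=0$, and the sum on the right is a multiple of $2n$. It has at most two nonzero
terms, whose absolute values are distinct and less than $n$. Hence it has none, and
$\bc=\bc'$.
\end{proof}
\end{document}
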